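\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Harmonic maps of degree one from flat tori to the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $3\le n\le 7$, we construct smooth harmonic maps of degree one from certain flat $n$-dimensional tori to the round $n$-sphere, so that the nonexistence theorem of Eells and Wood for $n=2$ does not extend to these dimensions.
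\end{abstract}

\maketitle

\section*{Introduction}

The basic existence problem for harmonic maps asks which homotopy classes of maps between two closed Riemannian manifolds have harmonic representatives (see \cite{EL}). Eells and Sampson \cite{ES} proved that all of them do when the target is nonpositively curved. For positively curved targets, Smith \cite{Smith} found harmonic self-maps of the round sphere $S^n$ of every degree for $n\le 7$. Soon afterwards, Eells and Wood \cite{EW} gave what is still the standard counterexample: no map of degree $\pm1$ from a two-dimensional torus to $S^2$ is harmonic. Further families of harmonic maps between spheres were obtained by Bizo\'n and Chmaj \cite{BC} and by Corlette and Wald \cite{CW}, and very recently the restriction on $n$ in Smith's theorem has been removed \cite{A1,A2}.

This leaves the question whether the Eells--Wood obstruction persists for maps $T^n\to S^n$ with $n\ge3$. It should be asked for flat tori, because in these dimensions any homotopy class acquires a harmonic representative after a suitable conformal change of the domain metric \cite{EF}. The usual methods do not decide it. The argument of \cite{EW} rests on holomorphic quadratic differentials. The infimum of the energy is zero in every degree \cite{White}. The min-max construction of Karpukhin and Stern \cite{KS} does not prescribe the degree, and the constructions on spheres quoted above depend on continuous groups of symmetries. To our knowledge, no harmonic map of degree one from a flat $T^n$ to $S^n$ was known for any $n\ge3$.

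We answer the question for $n\le7$.

\begin{thm}\label{thm:main}
Let $3\le n\le7$, let $\Sigma$ be any rectangular flat torus of dimension $n-1$, and put $T_\eps=\Sigma\times(\R/2\pi\eps\Z)$. Then, for a sequence of values $\eps\to0$, there exists a smooth harmonic map of degree one from $T_\eps$ to the round sphere $S^n$.

When $n=3$, there is moreover a set of at most four points in $\R/\pi\Z$ with the following property. Given any neighborhood of this set, such a map exists for all sufficiently small $\eps$ for which $\log\eps$ lies outside the neighborhood.
\end{thm}

A flat torus is called rectangular if it is a Riemannian product of circles. By composing with covering maps and with a reflection of $S^n$, we obtain harmonic maps of every nonzero degree from rectangular tori of these dimensions.

In Section~\ref{sec:prelim}, we fix notation and construct a harmonic map $v$ from $\Sigma$ to $S^{n-2}$ with $2^{n-1}$ point singularities. Regarded as a map from $T_\eps$ to $S^n$, it is singular along short closed geodesics. Section~\ref{sec:models} is devoted to the smooth harmonic maps on $\R^{n-1}\times S^1$ that will replace these singularities. We assemble them into an approximate solution in Section~\ref{sec:approx}, and correct it to an exact one in Section~\ref{sec:proof}.

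Each replacement winds its geodesic a certain number of times around the great circle orthogonal to $S^{n-2}$, and the degree is the alternating sum of these winding numbers. Since the number of geodesics is even, degree one requires winding numbers of both parities. We use $\pm1$ on all the geodesics but one, and on the last we use $2$ if $n=3$ and $0$ if $n\ge4$. The replacements with winding number zero are the rotationally symmetric maps studied by J\"ager and Kaul \cite{JK}, whose oscillation about the equator also underlies \cite{BC,CW}. The others are sigma model analogues of the superconducting strings of Witten \cite{Witten} and the twisted strings of \cite{FRV}. Such strings are known to be unstable at long wavelengths \cite{GV}, and much of our work goes into showing that the wavelengths occurring here carry no unwanted Jacobi fields.

The bound $n\le7$ is needed for our method. It is equivalent to $n-2>(n-3)^2/4$, which says that the singularities of $v$ are unstable in $S^n$. We obtain no result for $n\ge8$, and we do not decide whether every flat torus of dimension $3\le n\le7$ admits a harmonic map of degree one.

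\section{Preliminary observations}\label{sec:prelim}

Throughout the paper, we put
\[
m=n-1\in\{2,\dots,6\},\qquad \alpha=\frac{m-2}{2},\qquad \beta=\sqrt{m-1-\alpha^2}>0,
\]
and write points of $S^n\subset\R^m\times\C$ as $(y,z)$. Let $\Sigma=\prod_{i=1}^m\R/2\ell_i\Z$ and $D_i=\{0<x_i<\ell_i\}$, and let $Z$ be the set of the $2^m$ points with $x_i\in\{0,\ell_i\}$ for all $i$. Near $c\in Z$ we use Euclidean coordinates $x$ centered at $c$ such that $x_i>0$ on $D_i$. The sign $d_c=\pm1$ compares their orientation with that of $\Sigma$. We write $r$ for the distance to $Z$, or to the origin of $\R^m$, and set
\[
\omega=\frac xr,\qquad q=\abs{d\omega}^2=\frac{m-1}{r^2}.
\]
The circle coordinate on $T_\eps$ and on $M=\R^m\times(\R/2\pi\Z)$ is denoted by $t$. \emph{All maps and vector fields are assumed to be equivariant} under the reflections
\[
(x_i,y_i)\mapsto(-x_i,-y_i)\quad(1\le i\le m),\qquad (t,z)\mapsto(-t,\bar z).
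\]
In particular, the $z$-component of a field independent of $t$ is real and even in every $x_i$.

Let $\hat r$ mean $r$ on $\Sigma\setminus Z$ and $\R^m\setminus\{0\}$, $(1+r^2)^{1/2}$ on $M$, and $(\eps^2+r^2)^{1/2}$ on $T_\eps$. We denote by $\abs{\phi}_k(P)$ the scale-invariant $C^{k,1/2}$ norm of $\phi$, lifted to Euclidean space, on the ball of radius $\hat r(P)/2$ about $P$. The notation $\phi=O_*(w)$ means $\abs{\phi}_2\le Cw$. The letter $\gamma$ stands for a small positive exponent, which we decrease finitely many times. We take $\gamma\le\alpha$ when $m\ge3$.

For a map $u$ into a sphere, let $\Pi_u$ be the orthogonal projection onto $u^\perp$. The tension field, the Jacobi operator on fields $\phi\perp u$, and the index form are
\[
\tau(u)=\Delta u+\abs{du}^2u,\qquad J_u\phi=\Pi_u\Delta\phi+\abs{du}^2\phi,\qquad I_u(\phi)=\int\abs{\nabla\phi}^2-\abs{du}^2\abs{\phi}^2.
\]
We use $I_u$ also for fields not orthogonal to $u$. For a cutoff function $\chi$,
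\begin{equation}\label{eq:cutoff}
I_u(\chi\phi)=\int\abs{\nabla\chi}^2\abs{\phi}^2-\int\chi^2\langle(\Delta+\abs{du}^2)\phi,\phi\rangle.
\end{equation}
If $\phi=O(r^{-\alpha})$ as $r\to0$ or $r\to\infty$, the first integral tends to zero along a sequence of logarithmic cutoffs $\chi_j\to1$, because $2\alpha=m-2$. Thus $I_u(\chi_j\phi)\to0$ for such Jacobi fields. Suppose next that $u$ is harmonic and that each $y_i$ is positive on $D_i$ (on $\{x_i>0\}$ in the case of $M$). Then Picone's identity gives, for compactly supported $\R^m$-valued fields $w$,
\begin{equation}\label{eq:picone}
I_u(w)=\sum_{i=1}^m\int y_i^2\,\abs{\nabla(w_i/y_i)}^2.
\end{equation}
The quotients are regular by Hopf's lemma, since $w_i$ is odd in $x_i$.

Let $J_0$ be the Jacobi operator of the cone $(\omega,0)$. On fields $(w,h)$ independent of $t$,
\begin{equation}\label{eq:cone}
r^2J_0=(r\partial_r)^2+2\alpha\,r\partial_r-\mathcal P,
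\end{equation}
where $\mathcal P$ is the operator on $S^{m-1}$ with quadratic form $\int\abs{\nabla\phi}^2-(m-1)\abs{\phi}^2$. On $\R^m$-valued fields this form is nonnegative by the Poincar\'e inequality, and it vanishes only if $w_i=a_i\omega_i$ with constants $a_i$. Hence it is positive definite on fields $w\perp\omega$. On the component $h$, the eigenvalues of $\mathcal P$ are $-(m-1)$, for the constants, and numbers at least $m+1$. Consequently, \emph{the only indicial roots of \eqref{eq:cone} with real part in $[-2\alpha,0]$ are $-\alpha\pm i\beta$}, and the corresponding solutions are $(0,\re(\zeta r^{-\alpha+i\beta}))$ with $\zeta\in\C$.

To keep track of the coefficient $\zeta$, let $\phi$ be any field, and let $a(s)$ be the mean of $r^\alpha\re\phi_z$ over $\{r=e^s\}$, where $\phi_z$ is the $z$-component. We set
\[
\zeta[\phi](e^s)=e^{-i\beta s}\bigl(a(s)-i\beta^{-1}a'(s)\bigr).
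\]
Its derivative in $s$ has modulus $\beta^{-1}\abs{a''+\beta^2a}$, and $a''+\beta^2a$ is the mean of $r^{\alpha+2}(\Delta+q)\re\phi_z$. Therefore, for a bounded function $\kappa(r)$,
\begin{equation}\label{eq:transport}
u=(\omega,0)+O_*(\kappa),\quad \phi=O_*(r^{-\alpha}),\quad J_u\phi=O(\kappa r^{-\alpha-2})
\quad\Longrightarrow\quad r\partial_r\zeta[\phi]=O(\kappa).
\end{equation}
The limit of $\zeta[\phi]$ at a point of $Z$, or at infinity in $M$, is called the \emph{tail} of $\phi$.

We now construct the singular map.

\begin{prop}\label{prop:v}
There is a smooth harmonic map $v\colon\Sigma\setminus Z\to S^{m-1}$ such that $v_i>0$ on $D_i$ for all $i$, and $v=\omega+O_*(r^\gamma)$ near each point of $Z$.
\end{prop}

\begin{proof}
If $m=2$, let $\vartheta$ be the bounded harmonic function on $D_1\cap D_2$ that equals $0$ on the horizontal sides and $\pi/2$ on the vertical ones. By Schwarz reflection, $v=(\cos\vartheta,\sin\vartheta)$ extends to a map with the required properties.

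Let $m\ge3$. The class of equivariant maps in $H^1(\Sigma,S^{m-1})$ contains the normalization of $(\sin(\pi x_i/\ell_i))_i$. Let $v$ minimize the energy in this class. It is weakly harmonic by symmetry, and after replacing $v_i$ with $\abs{v_i}$ on $D_i$ we may assume $v_i\ge0$ there. Then $v_i$ is superharmonic on $D_i$, so it is either zero or locally bounded away from zero. In both cases,
\begin{equation}\label{eq:stable}
I_v(\psi)\ge0\quad\text{for all $\psi\in C_c^\infty(D_i)$ that are even in the other variables}.
\end{equation}
This follows from the second variation in the first case, and from the existence of a positive solution of $(\Delta+\abs{dv}^2)v_i=0$ in the second.

We claim that \eqref{eq:stable} prevents any component from vanishing identically. Suppose that the nonzero components are $v_1,\dots,v_k$ with $k<m$, and write $x=(x',x'')$ accordingly. Then $v$ is odd in $x'$ and has unit length, which is impossible in $H^1$ if $k=1$. If $k\ge2$, the mean of $\abs{dv}^2$ over almost every small sphere $\{\abs{x'}=\text{const},\ x''=\text{const}\}$ is at least $(k-1)/\abs{x'}^2$. For $k=2$ the energy would be infinite. For $3\le k\le5$, the number $k-1$ exceeds the sharp Hardy constant $(k-2)^2/4$. So \eqref{eq:stable} fails for $i=m$ and a function $\psi_1(\abs{x'})\psi_2(x'')$ with $\psi_1$ sufficiently concentrated. This proves the claim.

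Thus, locally on $\Sigma\setminus Z$, the map $v$ takes values in a compact subset of an open hemisphere. Such weakly harmonic maps are smooth, with interior estimates depending only on that subset \cite{HKW,GH}.

Fix $c\in Z$. The monotonicity formula of \cite{SU} holds at $c$, because homogeneous extensions are equivariant competitors. Hence any sequence $v(s_jx)$ with $s_j\to0$ subconverges weakly in $H^1_{\mathrm{loc}}(\R^m)$ to a homogeneous map $v^0$. The limit satisfies \eqref{eq:stable} on half-spaces, so none of its components is zero. By the weak Harnack inequality, the functions $v_i(s_jx)$ are locally uniformly positive on $\{x_i>0\}$, and the convergence is therefore smooth away from the origin. Applying \eqref{eq:picone} on $S^{m-1}$ with $w=\omega$, we find that the mean of $\abs{dv^0}^2$ there is at most $m-1$. So equality holds in the Poincar\'e inequality for $v^0$, and $v^0=\omega$. It follows that $w=v-\omega$ satisfies $\abs{w}_2\to0$ as $r\to0$.

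Finally, $\Delta\abs{w}^2=2\abs{\nabla w}^2-(\abs{dv}^2+q)\abs{w}^2$ and $\langle w,\omega\rangle=-\abs{w}^2/2=o(\abs{w})$. The properties of $\mathcal P$ noted above then show that $E(s)=\int_{S^{m-1}}\abs{w(e^s\cdot)}^2$ satisfies $E''+2\alpha E'\ge c_1E$ for some $c_1>0$ and all sufficiently negative $s$. As $E$ is bounded, the maximum principle gives $E=O(e^{2\gamma s})$, and elliptic estimates give $w=O_*(r^\gamma)$.
\end{proof}

Let $\mathcal H$ be the space of real solutions of $(\Delta+\abs{dv}^2)h=0$ on $\Sigma\setminus Z$ that are even in every $x_i$ and are $O(r^{-\alpha})$. Let $\cL\subset\C^Z$ and $K\subset\mathcal H$ be the image and the kernel of the map that assigns to $h$ its tails. We call a real subspace of $\C^Z$ \emph{isotropic} if the Hermitian product is real on it.

\begin{prop}\label{prop:outer}
\begin{enumerate}[(i)]
\item A Jacobi field $w$ of $v\colon\Sigma\setminus Z\to S^{m-1}$ with $w=O(r^{-\alpha})$ is zero.
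\item Each $h\in\mathcal H$ equals $\re(\zeta_cr^{-\alpha+i\beta})+O_*(r^{-\alpha+\gamma})$ near $c\in Z$, where $\zeta_c$ is its tail. The space $K$ is finite-dimensional, and its elements are $O_*(r^\gamma)$. The space $\cL$ is isotropic of dimension $2^m$.
\item If $\cL'$ is isotropic, then $\cL\cap e^{i\theta}\cL'\ne0$ for at most $2^m$ values of $\theta\in\R/\pi\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:cutoff} and \eqref{eq:picone}, $w_i=a_iv_i$ with constants $a_i$, and $\sum a_iv_i^2=0$. Restricting to the coordinate axes gives $a_i=0$.

(ii) We use the theory of elliptic operators on asymptotically cylindrical ends \cite{LM}. Such an operator is Fredholm at every weight that is not the real part of an indicial root. When the weight crosses such a value, the index changes by the number of roots crossed, and solutions have expansions in the corresponding model solutions. This gives the first two statements, in view of the location of the roots of \eqref{eq:cone}. The weights $-\alpha\pm\gamma$ are dual to each other, so the two indices are $\mp(\dim\mathcal H-\dim K)$. They differ by $2\cdot2^m$, whence $\dim\cL=2^m$. Green's formula on $\{r>s\}$, as $s\to0$, shows that $\cL$ is isotropic.

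(iii) If $\xi_j\in\cL\cap e^{i\theta_j}\cL'$ for $j=1,2$, then their Hermitian product is real, and remains real after multiplication by $e^{\pm i(\theta_1-\theta_2)}$ with the appropriate sign. Vectors belonging to different values of $\theta$ modulo $\pi$ are therefore orthogonal.
\end{proof}

\section{Harmonic maps from $\R^m\times S^1$ to $S^{m+1}$}\label{sec:models}

The maps that replace the singularities of $v$ are of the following kind.

\begin{dfn}\label{dfn:model}
A \emph{model} with winding number $k\in\Z$, tail $\zeta\in\C$, and line $\Lambda\subset\C$ (a real one-dimensional subspace) is a smooth harmonic map $U=(y,z)\colon M\to S^n$ such that:
\begin{enumerate}[(a)]
\item $U=(\omega,\re(\zeta r^{-\alpha+i\beta}))+O_*(r^{-\alpha-\gamma})$ as $r\to\infty$;
\item $y$ vanishes only on the circle $\{x=0\}$, on which $\det(\partial y/\partial x)>0$ and $z$ has degree $k$;
\item every nonzero Jacobi field of $U$ that is $O(r^{-\alpha})$ has its tail in $\Lambda\setminus\{0\}$.
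\end{enumerate}
\end{dfn}

Replacing $z$ with $\bar z$ reverses $k$ and preserves $\zeta$ and $\Lambda$. Our goal in this section is to produce the following supply of models.

\begin{thm}\label{thm:models}
\begin{enumerate}[(i)]
\item If $m=2$, there are models with winding numbers $1$ and $2$ and with zero tail.
\item If $m\ge3$, there is a smooth curve $\zeta(s)$ in $\C$ with $\zeta(0)=0$ and $\zeta'(0)\ne0$ such that, for all small $\abs{s}$, there is a model with winding number $1$, tail $\zeta(s)$, and line $\R\zeta'(s)$.
\item If $m\ge3$, there is $\zeta_*\ne0$ such that, for all but countably many $\mu>0$, there is a model with winding number $0$, tail $\zeta=\zeta_*\mu^{\alpha-i\beta}$, and line $\R(\alpha-i\beta)\zeta$.
\end{enumerate}
\end{thm}

We start from maps of the form
\begin{equation}\label{eq:ansatz}
U=(\sigma\omega,\rho e^{ikt}),\qquad \sigma=\sin f(r),\quad \rho=\cos f(r).
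\end{equation}
They have $\abs{dU}^2=f'^2+k^2\rho^2+q\sigma^2$, and they are harmonic when
\begin{equation}\label{eq:profile}
f''+\frac{m-1}{r}f'=(q-k^2)\sigma\rho.
\end{equation}
For $m=2$ and $k=1$, this is the equation of the easy-plane ferromagnetic vortex; see Hang and Lin \cite{HL}.

\begin{prop}\label{prop:profiles}
\begin{enumerate}[(i)]
\item For $k=1$, there is a solution of \eqref{eq:profile} with $f(0+)=0$ and $0<f<\pi/2$ such that $\rho$ and its derivatives decay exponentially. If $m=2$ and we write $\sigma=\tanh X$, then $r\le X\le\sqrt{3/2}\,r$.
\item For $k=0$ and $m\ge3$, there is a solution with $f(0+)=0$, $0<f<\pi$, and $\rho=\re(\zeta_*r^{-\alpha+i\beta})+O_*(r^{-3\alpha})$, where $\zeta_*\ne0$.
\end{enumerate}
In both cases, $U$ is smooth and satisfies (a) and (b) of Definition~\ref{dfn:model}.
\end{prop}

\begin{proof}
(i) For $m=2$, the equation reads
\begin{equation}\label{eq:X}
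X''+X'/r=(X'^2-1+q)\tanh X.
\end{equation}
Since $1\le s\coth s\le1+s^2/3$, the functions $X=r$ and $X=\sqrt{3/2}\,r$ give an ordered pair of a subsolution and a supersolution of \eqref{eq:profile}. There is a solution between them.

For $m\ge3$, we minimize $\int_{\R^m}\abs{\nabla w}^2+(1-q)\sin^2w$ among radial functions $w\in H^1(\R^m)$. Replacing $w$ with its distance to $\pi\Z$, we may assume $0\le w\le\pi/2$. A minimizer exists because $q$ is locally integrable and tends to zero at infinity. The minimum is negative because $m-1$ exceeds the Hardy constant $\alpha^2$. By uniqueness for the differential equation, $0<w<\pi/2$ for $r>0$. Near the origin, $(r^{m-1}w')'=r^{m-1}(1-q)\sin w\cos w$ is negative, and $r^{m-1}w'\to0$ since $w$ is bounded. So $w$ is decreasing there and has a positive limit at $0$. The limit is $\pi/2$, as otherwise $-w'$ would be comparable to $1/r$. We take $f=\pi/2-w$.

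For every $m$, the function $w=\pi/2-f$ tends to zero at infinity and satisfies $\Delta w=(1+o(1))w$, so it decays exponentially.

(ii) This is the phase plane analysis of \cite{JK}. In the variable $s=\log r$, the equation is $f_{ss}+2\alpha f_s=(m-1)\sigma\rho$. Along the trajectory leaving the saddle $f=0$, the quantity $f_s^2-(m-1)\sigma^2$ decreases from $0$. So the trajectory stays in $0<f<\pi$ and tends to the focus $f=\pi/2$, where the eigenvalues are $-\alpha\pm i\beta$ and the nonlinearity is cubic.

In both cases $U$ is continuous, has locally finite energy, and is harmonic off a set of zero capacity. It is therefore smooth, and $f'(0)>0$ by Hopf's lemma.
\end{proof}

We turn to condition (c). On functions of $r$, with the measure $r^{m-1}dr$, consider
\[
H=-\partial_r^2-\frac{m-1}{r}\partial_r-\abs{dU}^2,\qquad
A=-\partial_r^2-\frac{m-1}{r}\partial_r+(q-k^2)\cos2f.
\]
Since $(H+q)\sigma=0$ and $\sigma>0$, we have $H+q\ge0$ on functions that are $O(r)$ at the origin. If $k=1$, we likewise have $(H+1)\rho=0$ and $H+1\ge0$.

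Let $\phi=O(r^{-\alpha})$ be a Jacobi field of a map \eqref{eq:ansatz} with $\sigma>0$, and let $(w,h)$ be the difference between $\phi$ and its average under $O(m)$. The function $h$ is even in $x$ and has zero spherical means, so it involves only spherical harmonics with eigenvalue at least $2m$. Hence $I_U(\chi h)\ge(m+1)\int\abs{\chi h}^2/r^2$ for radial cutoffs $\chi$. Now \eqref{eq:cutoff} and \eqref{eq:picone} give $h=0$ and $w_i=a_iy_i$, and orthogonality to $U$ forces $a_i=0$. Thus $\phi$ is $O(m)$-equivariant. It decomposes into the Fourier modes
\[
F(r)\cos(lt)\,(\rho\omega,-\sigma e^{ikt})+G(r)\sin(lt)\,(0,ie^{ikt}),\qquad l=0,1,2,\dots,
\]
where we put $G=0$ if $l=0$. The pair $(F,G)$ is \emph{admissible}, by which we mean that $F=O(r)$ and $G=O(1)$ at the origin and that both are $O(r^{-\alpha})$ at infinity. It satisfies
\begin{equation}\label{eq:system}
(A+\lambda^2)F=2k\lambda\sigma G,\qquad (H+k^2+\lambda^2)G=2k\lambda\sigma F
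\end{equation}
with $\lambda=l$. If $U$ is the map with $k=1$, then $U(2x,2t)$ has winding number $2$, and its Jacobi fields lead, after rescaling, to the system for $k=1$ with $\lambda=l/2$.

For $k=1$, let $Q_\lambda$ be the quadratic form of \eqref{eq:system}. In terms of $p_\pm=(G\pm\sigma F)/\sqrt2$ and $p_0=\rho F$, which describe the components of the field in $\R^m\times\C$, we have
\begin{equation}\label{eq:Q}
\begin{split}
Q_\lambda(F,G)&=\langle F,(A+\lambda^2)F\rangle+\langle G,(H+1+\lambda^2)G\rangle-4\lambda\langle\sigma F,G\rangle\\
&=\langle p_+,(H+(1-\lambda)^2)p_+\rangle+\langle p_-,(H+(1+\lambda)^2)p_-\rangle+\langle p_0,(H+q+\lambda^2)p_0\rangle.
\end{split}
\end{equation}
Taking $\lambda=0$ shows that $A\ge0$. As in \eqref{eq:cutoff}, admissible solutions satisfy $Q_\lambda(\chi_jF,\chi_jG)\to0$.

\begin{prop}\label{prop:integer}
Let $k=1$. For $\lambda=0$ and for $\lambda\ge2$, the system \eqref{eq:system} has no nonzero admissible solution. For $\lambda=1$, the admissible solutions form a one-dimensional space, and the corresponding nonzero Jacobi fields have nonzero tails.
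\end{prop}

\begin{proof}
If $\lambda\ge2$, then $Q_\lambda\ge(\lambda^2+2\lambda)\norm{p_-}^2+\lambda^2\norm{p_0}^2$, and so $F=G=0$. If $\lambda=0$, then \eqref{eq:Q} and Picone's identity show that $\sigma F/\rho$ is constant. The constant is zero, as one sees at the origin.

Let $\lambda=1$. Up to terms with exponentially decaying coefficients, the system is
\[
(\Delta+q)(F+G)=0,\qquad(\Delta+q-4)(F-G)=0.
\]
By asymptotic integration, it has two solutions asymptotic to the real and imaginary parts of $r^{-\alpha+i\beta}(1,1)$, with exponentially small errors, and two asymptotic to $r^{-(m-1)/2}e^{\pm2r}(1,-1)$. The solutions that are regular at the origin form a two-dimensional space. So there is a nonzero admissible solution.

The mean of $\re\phi_z$ for the corresponding field is $-(\sigma F+G)/2$. If its tail were zero, $(F,G)$ would be a multiple of the exponentially decaying solution. We could then assume $F>0>G$ on an interval $(r_1,\infty)$, with $r_1\ge0$ minimal. If $F(r_1)=0$, which includes the case $r_1=0$, then $\tilde F=F1_{(r_1,\infty)}$ satisfies
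\[
\langle\tilde F,(A+1)\tilde F\rangle=2\langle\tilde F,\sigma G\rangle<0,
\]
contrary to $A\ge0$. Otherwise $G(r_1)=0$, and the same argument contradicts $H+1\ge0$. Thus the tail determines the solution.

Finally, for two admissible solutions, the Wronskian $r^{m-1}(F_1F_2'-F_1'F_2+G_1G_2'-G_1'G_2)$ is constant and vanishes at the origin. Its limit at infinity is a nonzero multiple of $\im(\bar\zeta_1\zeta_2)$, where $\zeta_1$ and $\zeta_2$ are the tails. Hence the tails are linearly dependent over $\R$.
\end{proof}

The two remaining half-integers call for explicit estimates.

\begin{prop}\label{prop:half}
Let $m=2$ and $k=1$. For $\lambda=1/2$ and $\lambda=3/2$, the system \eqref{eq:system} has no nonzero admissible solution.
\end{prop}

\begin{proof}
Put $N=X'=f'/\rho$ and $Y=N^2$. We first show that
\begin{equation}\label{eq:Y}
1\le Y\le3/2\quad\text{for all $r$},\qquad Y\ge9/8\quad\text{for $r\le5$}.
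\end{equation}
The function $rf'$ increases on $(0,1)$ and decreases on $(1,\infty)$. Since $f$ tends to its supremum, $N>0$. Differentiating \eqref{eq:X}, we find that at a critical point $r>0$ of $N$,
\begin{equation}\label{eq:critical}
N''=\frac{\sigma}{r}\bigl(2Y-3+r^2(Y-1)^2\bigr).
\end{equation}
Taylor expansion gives $N'(0)=0$ and $N''(0)=N(0)(2Y(0)-3)/4$. We have $Y(0)\le3/2$. If $Y$ exceeded $3/2$ somewhere, \eqref{eq:critical} would make $N$ eventually increasing and larger than $\sqrt{3/2}$, contrary to the bound on $X$. So $Y\le3/2$.

Multiplying \eqref{eq:profile} by $2r^2f'$ and integrating, we obtain
\begin{equation}\label{eq:pohozaev}
r^2Y\rho^2=(r^2-1)\rho^2+\int_r^\infty2s\rho(s)^2\,ds.
\end{equation}
Since $-\rho'/\rho=N\sigma\le\sqrt{3/2}$, it follows that $Y\ge1+4/(5r)-2/(3r^2)$. This proves \eqref{eq:Y} for $r\ge1$. By \eqref{eq:critical} and the expansion at the origin, $N$ cannot have a minimum with $Y<9/8$ in $[0,1)$. Thus \eqref{eq:Y} holds.

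\emph{The case $\lambda=3/2$.} For the positive functions $F_0=\sigma\rho^{1/3}$ and $G_0=\rho^{1/3}$, equation \eqref{eq:profile} gives
\[
(A+\tfrac94)F_0=(3+S_1)F_0,\qquad(H+1+\tfrac94)G_0=(3\sigma^2+S_2)G_0,
\]
where
\[
S_1=\sigma^2S_0+\rho^2\bigl(2Y-\tfrac34\bigr),\qquad
S_2=\sigma^2S_0+\rho^2\bigl(\tfrac94-\tfrac23Y\bigr),\qquad
S_0=\tfrac29Y-\tfrac1{12}-\tfrac23q.
\]
By Picone's identity,
\[
Q_{3/2}(F,G)\ge\int_0^\infty\bigl(3(F-\sigma G)^2+S_1F^2+S_2G^2\bigr)\,r\,dr.
\]
It is therefore enough to prove $S_1,S_2>0$. For $r\ge5$ this is clear, since $S_0\ge5/36-2/75>0$. For $r\le5$, \eqref{eq:Y} gives $S_1\ge S_2$, and $2q/3\le X^{-2}$ gives
\[
\frac{S_2}{\sigma^2}\ge\frac{2Y}9-\frac1{12}-\frac1{X^2}+\frac{9/4-2Y/3}{\sinh^2X}.
\]
The right-hand side is affine in $Y$. Its positivity at $Y=9/8$ and at $Y=3/2$ amounts to
\[
(6-X^2)\sinh^2X<9X^2\qquad\text{and}\qquad(4-X^2)\sinh^2X<5X^2.
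\]
Both follow from $\sinh^2X\le X^2e^{X^2/3}$, because $(6-s)e^{s/3}\le3e<9$ and $(4-s)e^{s/3}\le3e^{1/3}<5$.

\emph{The case $\lambda=1/2$.} We show that $Q_{1/2}$ takes a negative value and is positive on a subspace of codimension one. Differentiating the equation for $f(kr)$ with respect to $k$ gives $A(rf')=2\sigma\rho$. By \eqref{eq:pohozaev} at $r=0$, we have $\norm{\rho}^2=1/2$, and integration by parts gives $\langle rf',\sigma\rho\rangle=1/2$. Moreover, $\rho^2\le4e^{-2r}$, so $\norm{rf'}^2\le6\int_0^\infty r^3e^{-2r}dr=9/4$. Hence
\[
Q_{1/2}\bigl(\tfrac13rf',\rho\bigr)\le\tfrac19\bigl(1+\tfrac9{16}\bigr)+\tfrac18-\tfrac13<0.
\]

Next, $H+1/4\ge0$ on functions $p$ with $p(1)=0$. Indeed, $\abs{dU}^2=(Y+1)\rho^2+q\sigma^2\le4$, which is less than the first Dirichlet eigenvalue of the unit disk. Outside the disk, the form equals $\int_1^\infty(w'^2-Vw^2)\,dr$, where $w=r^{1/2}p$ and
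\[
V=\abs{dU}^2+\frac{q-1}4\le\frac{5q-1}4+10e^{-2r}.
\]
Following Bargmann \cite{Bargmann}, we use $w(r)^2\le(r-1)\int_1^\infty w'^2$. The form is nonnegative because
\[
\int_1^\infty(r-1)\max(V,0)\,dr\le\tfrac5{16}(\sqrt5-1)+\tfrac52e^{-2}<1.
\]
By \eqref{eq:Q}, $Q_{1/2}$ is thus positive on all nonzero pairs with $p_+(1)=0$.

An admissible solution decays exponentially, since the potential of \eqref{eq:system} tends to a matrix with the positive eigenvalues $(1\pm\lambda)^2$. A nonzero one would span, together with $(rf'/3,\rho)$, a plane on which $Q_{1/2}\le0$. Such a plane contains a nonzero pair with $p_+(1)=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Let $U$ be the map of Proposition~\ref{prop:profiles} (i). By Propositions~\ref{prop:integer} and \ref{prop:half}, $U$ is a model with zero tail for every $m$, and so is $U(2x,2t)$ for $m=2$. This proves (i).

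For (ii), let $\mathcal X_\nu$ and $\mathcal Y_\nu$ be the Banach spaces of fields along $U$ with $\abs{\phi}_2=O(\hat r^\nu)$ and $\abs{\psi}_0=O(\hat r^{\nu-2})$, respectively. Let $\mathcal E$ be the direct sum of $\mathcal X_{-\alpha-\gamma}$ and the two-dimensional space of the fields $\Pi_U(0,\re(\zeta r^{-\alpha+i\beta}))$, cut off near $x=0$. We claim that $J_U\colon\mathcal E\to\mathcal Y_{-\alpha-\gamma}$ is surjective.

Near infinity, orthogonal projection identifies $J_U$ with $J_0$ up to exponentially decaying coefficients, and $J_0$ commutes with averaging in $t$. On fields with zero average supported in $\{r\ge r_0\}$, with $r_0$ large, the index form is at least $\frac12\int\abs{\nabla\phi}^2\ge\frac12\int\abs{\phi}^2$. The exterior Dirichlet problem for such fields is therefore uniquely solvable in $L^2$ with any polynomial weight. By the Schauder estimates, it is uniquely solvable between $\mathcal X_\nu$ and $\mathcal Y_\nu$ for every $\nu$. On the averages, the operator is \eqref{eq:cone}, to which \cite{LM} applies. It follows that $J_U\colon\mathcal X_{-\alpha+\gamma}\to\mathcal Y_{-\alpha+\gamma}$ is Fredholm, and that its cokernel consists of the Jacobi fields that are $O(r^{-\alpha-\gamma})$. These vanish by (c). If the right-hand side lies in $\mathcal Y_{-\alpha-\gamma}$, then the solution lies in $\mathcal E$, since $-\alpha\pm i\beta$ are the only roots between the two weights. This proves the claim.

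The map $\Phi(\phi)=\Pi_U\tau((U+\phi)/\abs{U+\phi})$ is smooth from a neighborhood of $0$ in $\mathcal E$ to $\mathcal Y_{-\alpha-\gamma}$, because its nonlinear terms are $O(r^{-2\alpha-2})$ and $\gamma\le\alpha$. Its zeros give harmonic maps. By Proposition~\ref{prop:integer} and the implicit function theorem, they form a smooth curve $\phi_s$, whose tails $\zeta(s)$ satisfy $\zeta'(0)\ne0$. The corresponding maps $U_s$ satisfy (a) and (b). A Jacobi field of $U_s$ that is $O(r^{-\alpha})$ corresponds to a field $\phi\in\mathcal X_{-\alpha}$ that solves the linearization of $\Phi=0$ at $\phi_s$. Then $J_U\phi\in\mathcal Y_{-2\alpha}$, so the claim and Proposition~\ref{prop:integer} imply $\phi\in\mathcal E$. Hence $\phi$ is a multiple of $\partial_s\phi_s$, and (c) holds with $\Lambda=\R\zeta'(s)$.

For (iii), let now $U$ be the map of Proposition~\ref{prop:profiles} (ii), and consider $U(x/\mu)$. Its tail is $\zeta=\zeta_*\mu^{\alpha-i\beta}$. For $l=0$, the regular solutions of \eqref{eq:system} are the multiples of the field generated by scaling, whose tail is $(-\alpha+i\beta)\zeta$. For $l\ge1$, admissible solutions decay exponentially. They can be nonzero only if $-l^2\mu^2$ is an $L^2$-eigenvalue of one of the operators $A$ and $H$ associated with $U$. This excludes countably many $\mu$.
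\end{proof}

\section{Construction of an approximate solution}\label{sec:approx}

A model with tail $\zeta$, shrunk by the factor $\eps$, has tail $\eps^\alpha e^{i\theta}\zeta$, where $\theta=-\beta\log\eps$. These tails have to fit together into an element of $\mathcal H$.

\begin{dfn}
Let $(U_c)_{c\in Z}$ be models with winding numbers $k_c$, tails $\zeta_c$, and lines $\Lambda_c$. We say that they are \emph{balanced} at $\theta\in\R$ if
\begin{equation}\label{eq:balanced}
e^{i\theta}(\zeta_c)_c\in\cL\qquad\text{and}\qquad\cL\cap e^{i\theta}\prod_c\Lambda_c=0.
\end{equation}
\end{dfn}

\begin{prop}\label{prop:balanced}
There are models with $\sum_cd_ck_c=1$ that are balanced at some $\theta$. If $m=2$, they are balanced at all $\theta$ outside a set of at most four classes modulo $\pi$.
\end{prop}

\begin{proof}
Let $0\in Z$ be the origin. Put $k_0=2$ if $m=2$, and $k_0=0$ if $m\ge3$. As $2^m-1$ is odd, we can choose $k_c=\pm1$ for $c\ne0$ so that $\sum d_ck_c=1$. For $m=2$, the assertion follows from Theorem~\ref{thm:models} (i) and Proposition~\ref{prop:outer} (iii).

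Let $m\ge3$. Let $\Gamma$ be a short arc of the curve $\zeta(s)$ in Theorem~\ref{thm:models} (ii), and put
\[
\mathcal W=\C\times\prod_{c\ne0}\Gamma,\qquad
W=\C\times\prod_{c\ne0}\R\zeta'(0),\qquad
W'=\{\xi\in W:\xi_0=0\}.
\]
By Proposition~\ref{prop:outer} (iii), we have $e^{-i\theta}\cL\cap W'=0$ for all $\theta$ near some $\theta_0$. The space $e^{-i\theta}\cL\cap W$ is nonzero for dimensional reasons. It projects injectively to the factor $\C$, and the image is isotropic. So it is a line $\R\xi(\theta)$, the intersection is transverse, and we may take $\xi$ smooth with $\abs{\xi_0}=1$. Both $e^{i\theta}\xi$ and its derivative $e^{i\theta}(\xi'+i\xi)$ lie in $\cL$. Isotropy therefore gives
\[
\frac{d}{d\theta}\arg\xi_0=-\abs{\xi}^2\ne0.
\]

By transversality, $e^{-i\theta}\cL\cap\mathcal W$ is, near the origin, a curve $\Xi(\theta,s)=s\xi(\theta)+O(s^2)$ depending smoothly on $\theta$. The map $(\theta,s)\mapsto(\arg\Xi_0,\abs{\Xi_0})$, defined for $s>0$, extends to a local diffeomorphism at $(\theta_0,0)$. Hence the values of $\Xi_0$ cover a small open sector with vertex $0$. The spiral $\zeta_*\mu^{\alpha-i\beta}$ lies in this sector for an open set of $\mu$ accumulating at $0$. We choose a small such $\mu$ for which Theorem~\ref{thm:models} (iii) applies, and the corresponding $(\theta,s)$. The models with tails $\zeta_c=\Xi_c(\theta,s)$ then satisfy the first condition in \eqref{eq:balanced}.

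A vector in $e^{-i\theta}\cL\cap\prod\Lambda_c$ is tangent to $\mathcal W$ at $\Xi$, so it is a multiple of $\partial_s\Xi$. For small $s$, the number $\partial_s\Xi_0$ is nonzero and almost parallel to $\zeta_0$, whereas $\Lambda_0=\R(\alpha-i\beta)\zeta_0$ makes a fixed nonzero angle with $\R\zeta_0$. The multiple is therefore zero.
\end{proof}

From now on, we fix such models and a compact set $\Theta\subset\R/2\pi\Z$ on which they are balanced. When $m\ge3$, we let $\Theta$ be a single point. We consider only small $\eps$ with $\theta=-\beta\log\eps\in\Theta$, and all constants are independent of $\eps$. Put
\[
a=\frac{\gamma}{4(\alpha+\gamma)},\qquad\delta=\frac{a\gamma}4,\qquad r_\eps=\eps^{1-a},\qquad R=\eps^{\alpha/2+\delta},\qquad\kappa=\hat r^\delta+(\eps/\hat r)^\delta\ge\eps^{\delta/2}.
\]
For fields on $T_\eps$, we use the norms
\[
\norm{\phi}=\sup\hat r^\alpha\abs{\phi}_2,\qquad\norm{\psi}'=\sup\kappa^{-1}\hat r^{\alpha+2}\abs{\psi}_0.
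\]

We do not know that the space $K$ of Proposition~\ref{prop:outer} is zero, so we carry its elements along as parameters. Fix a smooth function $\eta\ge0$ on $\Sigma$, even in every $x_i$ and vanishing near $Z$, such that $(g,h)=\int_\Sigma\eta gh$ is an inner product on $K$. Let $b\in K$ satisfy $\abs{b}\le R$.

If $m\ge3$, put $\eps_*=\eps^\alpha$ and choose $h_0\in\mathcal H$ with tails $e^{i\theta}\zeta_c$. If $m=2$, put $\eps_*=0$ and $h_0=0$. We define
\[
V=(v\cos h,\sin h),\qquad h=\eps_*h_0+b.
\]
Let $\bar u=\bar u_b\colon T_\eps\to S^n$ equal $U_c(x/\eps,t/\eps)$ on $\{r\le r_\eps\}$ near $c$, and $V$ on $\{r\ge2r_\eps\}$. In between, we interpolate linearly with a cutoff function of $r/r_\eps$ and project radially to the sphere.

\begin{prop}\label{prop:approx}
For small $\eps$, the map $\bar u$ has degree $\pm1$, and $\abs{\bar u}_2\le C$. Moreover, $\bar u=(\omega,0)+O_*(\kappa)$ on $\{r\ge\eps\}$ near each point of $Z$, and
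\[
\norm{\tau(\bar u)}'\le CR^2.
\]
\end{prop}

\begin{proof}
Where $r$ is comparable to $r_\eps$, both of the interpolated maps have the form
\[
\bigl(\omega,\re(\zeta_c(r/\eps)^{-\alpha+i\beta})\bigr)+O_*\bigl(r^\gamma+(\eps/r)^{\alpha+\gamma}\bigr).
\]
So $\bar u$ is well defined, and the stated bounds on $\bar u$ follow from the asymptotics of $U_c$, $v$, $h_0$, and $b$. Since $U_c$ is harmonic, in this region we have
\[
r^{\alpha+2}\abs{\tau(\bar u)}_0\le C\bigl(\eps^{\alpha+3\gamma/4}+\eps^{\alpha+a\gamma}\bigr)\le C\eps^{\alpha+4\delta}\le C\kappa R^2.
\]
Further out, the equation $\Delta h=-\abs{dv}^2h$ gives
\[
\tau(V)=\abs{dv}^2(\sin h\cos h-h)\,(-v\sin h,\cos h)-2\sin h\,(dv(\nabla h),0).
\]
We have $h=O_*(\eps_*r^{-\alpha}+Rr^\gamma)$, and, since $\gamma\le\alpha$ whenever $\eps_*\ne0$,
\begin{equation}\label{eq:small}
\eps_*^2r^{-\alpha}\le\eps^{\alpha+4\delta}\le\kappa R^2\qquad\text{for }r\ge r_\eps.
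\end{equation}
Thus $r^{\alpha+2}\abs{\tau(V)}_0\le C\kappa R^2$ there as well.

The $y$-component of $\bar u$ vanishes only on the circles over $Z$. Let $z_0\in S^1$ be a regular value of the $z$-component on all these circles. By Definition~\ref{dfn:model} (b), $(0,z_0)$ is a regular value of $\bar u$. Counting its preimages with signs gives $\deg\bar u=\pm\sum d_ck_c=\pm1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first invert the Jacobi operator of $\bar u$ modulo $K$. The estimate is obtained by a blow-up argument of the kind used by Pacard and Rivi\`ere \cite{PR}, with \eqref{eq:transport} linking the different scales.

\begin{prop}\label{prop:linear}
For small $\eps$ and any field $\psi\in C^{0,1/2}$ along $\bar u$, there are a unique field $\phi\in C^{2,1/2}$ along $\bar u$ and a unique $g\in K$ such that
\begin{equation}\label{eq:linear}
J_{\bar u}\phi=\psi+\eta\,\Pi_{\bar u}(0,g),\qquad\int_{T_\eps}\eta\,\langle\phi,(0,h)\rangle=0\quad\text{for all }h\in K.
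\end{equation}
They satisfy $\norm{\phi}+\abs{g}\le C\norm{\psi}'$, uniformly in $\eps$ and $b$.
\end{prop}

\begin{proof}
The problem has index zero, so we need only prove the estimate. If it fails, there are solutions with $\eps_j\to0$, $\theta_j\to\theta\in\Theta$, $\norm{\phi_j}+\abs{g_j}=1$, and $\norm{\psi_j}'\to0$. We pass to subsequences freely.

Away from $Z$, the lifts of $\phi_j$ converge in $C^2_{\mathrm{loc}}$ to a field $(w,h)=O(r^{-\alpha})$ along $(v,0)$. It is independent of $t$, because the periods tend to zero. With $g=\lim g_j$, we have $J_vw=0$ and $(\Delta+\abs{dv}^2)h=\eta g$. Proposition~\ref{prop:outer} (i) gives $w=0$. Since $g=O_*(r^\gamma)$, we may multiply the second equation by $g$ and integrate by parts, which gives $(g,g)=0$. So $g=0$ and $h\in\mathcal H$.

Near $c\in Z$, the fields $\tilde\phi_j(x,t)=\eps_j^\alpha\phi_j(\eps_jx,\eps_jt)$ converge on $M$ to a Jacobi field $\phi^c=O(r^{-\alpha})$ of $U_c$. Let $\xi_c\in\Lambda_c$ be its tail. We have $\zeta[\phi_j](\eps_jr)=e^{i\theta_j}\zeta[\tilde\phi_j](r)$. Integrating \eqref{eq:transport} from $\eps_jr_1$ to $r_2$ and letting $j\to\infty$, we obtain
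\[
\bigl|\zeta[(0,h)](r_2)-e^{i\theta}\zeta[\phi^c](r_1)\bigr|\le C(r_1^{-\delta}+r_2^\delta)
\]
for all large $r_1$ and small $r_2$. Hence the tails of $h$ are $e^{i\theta}\xi_c$, and they vanish by \eqref{eq:balanced}. Then $\phi^c=0$ by Definition~\ref{dfn:model} (c). Also $h\in K$, so $h=0$ by the orthogonality condition in \eqref{eq:linear}.

Since $g_j\to0$, the Schauder estimates provide points $P_j$ at which $\hat r^\alpha\abs{\phi_j}$ is bounded away from zero. By what we have just shown, $s_j=r(P_j)$ satisfies $s_j\to0$ and $s_j/\eps_j\to\infty$. The fields $s_j^\alpha\phi_j(s_jx,s_jt)$ therefore converge on $\R^m\setminus\{0\}$ to a nonzero solution of $J_0\phi=0$ that is independent of $t$ and is $O(r^{-\alpha})$. By \eqref{eq:cone}, it equals $(0,\re(\zeta r^{-\alpha+i\beta}))$ with $\abs{\zeta}=\lim\abs{\zeta[\phi_j](s_j)}$. On the other hand, \eqref{eq:transport} and $h=0$ show that this limit is at most $Cr_2^\delta$ for every small $r_2$. Thus $\zeta=0$, which is a contradiction.
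\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $u=(\bar u+\phi)/\abs{\bar u+\phi}$ with $\phi\perp\bar u$, write
\[
\Pi_{\bar u}\tau(u)=\tau(\bar u)+J_{\bar u}\phi+\mathcal N(\phi).
\]
Since $\abs{\phi}_2\le\eps^{-\alpha}\norm{\phi}$, we have
\[
\norm{\mathcal N(\phi_1)-\mathcal N(\phi_2)}'\le C\eps^{-\alpha-\delta/2}\bigl(\norm{\phi_1}+\norm{\phi_2}\bigr)\norm{\phi_1-\phi_2}
\]
as long as $\eps^{-\alpha}\norm{\phi_1}$ and $\eps^{-\alpha}\norm{\phi_2}$ are small. Note that $\eps^{-\alpha-\delta/2}R^2=\eps^{3\delta/2}$. Propositions~\ref{prop:approx} and \ref{prop:linear} and the contraction principle therefore give $\phi=\phi_b$ and $g=g_b\in K$, depending continuously on $b$, such that
\begin{equation}\label{eq:reduced}
\Pi_{\bar u}\tau(u)=\eta\,\Pi_{\bar u}(0,g),\qquad\norm{\phi}+\abs{g}\le CR^2.
\end{equation}
As $\abs{u-\bar u}\le C\eps^{2\delta}$, the map $u$ has degree $\pm1$.

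Write $u=(y,z)$ and $u_0=\re z$. From \eqref{eq:small}, \eqref{eq:reduced}, and $\eps_*=o(R)$, we obtain
\begin{equation}\label{eq:outer-bounds}
\abs{z}\le CRr^{-\alpha},\qquad\abs{y-v}\le CR^2r^{-\alpha},\qquad\bigl|\abs{du}^2-\abs{dv}^2\bigr|\le CR^2r^{-\alpha-2}
\end{equation}
for $r\ge2r_\eps$. Since $\tau(u)\perp u$, equation \eqref{eq:reduced} means that
\begin{equation}\label{eq:tension}
\tau(u)=\eta\,(0,g)-\frac{\eta gu_0}{\langle\bar u,u\rangle}\,\bar u=\eta\,\bigl((0,g)+O(R\abs{g})\bigr).
\end{equation}
It remains to find $b$ with $g_b=0$, and we may assume $K\ne0$. By Brouwer's theorem, it is enough to show that, for small $\eps$,
\begin{equation}\label{eq:sign}
(g_b,b)<0\qquad\text{whenever }\abs{b}=R.
\end{equation}

Suppose that \eqref{eq:sign} fails along a sequence $\eps\to0$. After passing to a subsequence, $b/R\to B\in K$ with $\abs{B}=1$, and on compact subsets of $\Sigma\setminus Z$ we have
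\[
\frac zR\to B\quad\text{and}\quad\frac{y-v}{R^2}\to w\quad\text{in $C^2$},\qquad\frac{\abs{du}^2-\abs{dv}^2}{R^2}\to E\quad\text{uniformly}.
\]
The limits are independent of $t$, with $w=O(r^{-\alpha})$ and $E=O(r^{-\alpha-2})$. The $y$-component of \eqref{eq:tension} and the constraint $\abs{y}^2+\abs{z}^2=1$ give
\[
(\Delta+\abs{dv}^2)w=-Ev,\qquad2\langle v,w\rangle=-B^2.
\]
By \eqref{eq:cutoff} and \eqref{eq:picone}, it follows that
\[
\sum_{i=1}^m\int_\Sigma v_i^2\,\abs{\nabla(w_i/v_i)}^2\le-\frac12\int_\Sigma EB^2.
\]
If the left-hand side vanished, we would have $B^2=\sum a_iv_i^2$ with constants $a_i$. Approaching $Z$ along the coordinate axes, where $B\to0$, would then give $a_i=0$ and $B=0$. Hence $\int_\Sigma EB^2<0$.

Now we multiply the real part of the $z$-component of \eqref{eq:tension} by $h\in K$ and integrate by parts, which is allowed because $h=O_*(r^\gamma)$. The result is
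\[
(g,h)+O(R\abs{g}\abs{h})=\frac1{2\pi\eps}\int_{T_\eps}h\,\bigl(\abs{du}^2-\abs{dv}^2\bigr)\,u_0.
\]
For fixed $h$, the integrand is $O(r^{\gamma-2})$ everywhere. So the region $\{r\le2r_\eps\}$ contributes $O(r_\eps^{2\alpha+\gamma})$, which is $o(R^3)$ because $a\le1/4$ and $\delta<\gamma/4$. Elsewhere, \eqref{eq:outer-bounds} bounds the integrand by $CR^3r^{\gamma-m}$, and $r^{\gamma-m}$ is integrable on $\Sigma$. It follows that $\abs{g}=O(R^3)$ and, by dominated convergence, that
\[
R^{-4}(g,b)\to\int_\Sigma EB^2<0.
\]
This contradiction proves \eqref{eq:sign}.

For a zero $b$ of $g_b$, the map $u$ is a $C^2$ harmonic map, and hence it is smooth. After composing with a reflection of $S^n$ if necessary, it has degree one. The construction works for all small $\eps$ with $-\beta\log\eps\in\Theta$, so both assertions of the theorem follow from Proposition~\ref{prop:balanced}; note that $\beta=1$ when $n=3$.
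\end{proof}

We conclude by noting that the proof also describes the maps as $\eps\to0$. By \eqref{eq:reduced}, they converge to $(v,0)$ in $C^2$ away from the circles over $Z$. After rescaling by $\eps^{-1}$ about the circle over $c$, they converge to the model $U_c$. In the limit, the degree is thus carried entirely by these $2^{n-1}$ closed geodesics.

\end{document}
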